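\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title[Peaks of the first eigenfunction]
{On the Peaks of the First Eigenfunction of a Symmetric Stable Process in a Convex Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the first eigenfunction of a symmetric $\alpha$-stable process in a bounded convex domain can have any number of well separated peaks, all of nearly maximal height. In fact, its maxima over parallel sections of the domain can follow any prescribed continuous profile. This happens for every $0<\alpha<2$, in all sufficiently high dimensions, for the operator $(-\Delta)^{\alpha/2}+\delta(-\partial_1^2)^{\alpha/2}$, however small $\delta>0$ is. It also happens for smooth positive spectral densities arbitrarily close in $L^1$ to the isotropic one. The case $\delta=0$ is not decided here.
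\end{abstract}
\maketitle

\section{Introduction}

Fix $\alpha\in(0,2)$. A symmetric $\alpha$-stable process in $\R^d$ is a L\'evy process $Z_t$ for which
\begin{equation}\label{stable}
\E\, e^{i\xi\cdot(Z_t-Z_0)}=e^{-t\Psi(\xi)},\qquad
\Psi(\xi)=\int_{S^{d-1}}|\xi\cdot u|^\alpha\,\mathfrak m(du).
\end{equation}
The spectral measure $\mathfrak m$ is finite, symmetric and not carried by a hyperplane. A suitable uniform measure gives the isotropic process, with $\Psi(\xi)=|\xi|^\alpha$.

Brascamp and Lieb \cite{BL} proved that the first eigenfunction of Brownian motion in a convex domain is log-concave. Ba\~nuelos and Kulczycki \cite{BK} and Ba\~nuelos, Kulczycki and M\'endez-Hern\'andez \cite{BKM} asked how much of this survives for stable processes. One motive was to estimate the spectral gap; see also \cite{DK}. Ba\~nuelos and DeBlassie \cite{BD} point out that the question is natural for more general L\'evy processes as well. For the isotropic process, the first eigenfunction was shown to be superharmonic in \cite{BK} for $\alpha=1$, and in \cite{BD} for $\alpha=2/m$ with $m>2$ an integer. Related results are in \cite{KS,AJ}. De Nitti, Fern\'andez-Real, Grube and Prasad \cite{DFGP} recently proved superharmonicity for all $\alpha$, and hence concavity on an interval. Concavity properties of the expected exit time from convex domains are established in \cite{Kul,LS,Tor}.

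In higher dimensions, superharmonicity says nothing about the number of peaks. Having a single peak, in the sense that all superlevel sets are connected, is about the weakest geometric consequence of the Brascamp--Lieb theorem. It is much weaker than convexity of the superlevel sets. We show that even this property fails, and fails completely, for stable processes as close as we please to the isotropic one. For the Laplacian, semilinear equations can have solutions with non-convex level sets in convex domains \cite{HNS}, and with many maxima in almost convex domains \cite{GG}. Here the equation is linear and the domain is convex.

Let $D\subset\R^d$ be a bounded convex domain and $\tau_D$ the exit time from $D$. The semigroup $P^D_tu(z)=\E_z[u(Z_t);\,t<\tau_D]$ has a simple top eigenvalue $e^{-\lambda t}$. Its eigenfunction $\varphi$ is positive in $D$, and continuous on $\R^d$ when extended by zero. For $\delta>0$ we consider the stable exponent
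\[
\Psi_\delta(\xi)=|\xi|^\alpha+\delta|\xi_1|^\alpha .
\]
It belongs to the isotropic process plus a small independent stable motion along the first axis.

\begin{thm}\label{main}
Let $0<\alpha<2$ and $\eta>0$, and let $F:\R\to[0,\infty)$ be continuous and zero outside $[0,1]$. There is $d_0=d_0(\alpha,\eta,F)$ with the following property. For every $d\ge d_0$ and every $\delta>0$ there are a bounded convex domain $D\subset\R^d$ and $L>0$ such that a positive multiple $\varphi$ of the first eigenfunction for $\Psi_\delta$ in $D$ satisfies
\begin{equation}\label{follow}
M(x)<F(x)+\eta\qquad\text{and}\qquad \sup_{|\tilde x-x|<\eta}M(\tilde x)>F(x)-\eta\qquad\text{for all }x\in\R,
\end{equation}
where $M(x)=\max\{\varphi(Lx,x'):x'\in\R^{d-1}\}$.
\end{thm}

\begin{cor}\label{cor}
Let $0<\alpha<2$, $N\ge2$ and $0<\rho<1/2$. For all $d\ge d_0(\alpha,N,\rho)$ and all $\delta>0$ there is a bounded convex domain in $\R^d$ in which the first eigenfunction for $\Psi_\delta$ has the following property:
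\[
\{\varphi>t\|\varphi\|_\infty\}\ \text{has at least $N$ components for every }t\in[\rho,1-\rho].
\]
In particular, $\varphi$ has at least $N$ local maxima.

Both this statement and Theorem \ref{main} remain true with a smooth domain of positive curvature, and with $\Psi_\delta$ replaced by a suitable stable exponent whose spectral density is smooth, positive and within $\delta$ of the isotropic density in $L^1(S^{d-1})$.
\end{cor}

\begin{remark}
We do not decide whether the isotropic process itself can have several peaks in a convex domain. Our argument needs long jumps that leave the transverse coordinates nearly unchanged, and the isotropic process makes too few of them. Since $d_0$ does not depend on $\delta$, the theorem does show that in high dimensions no single-peak result for the isotropic process can be stable under small changes of $\mathfrak m$ in total variation. We have not estimated $d_0$.
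\end{remark}

\begin{remark}
The proof has three steps.
\begin{enumerate}
\item On the line, the first eigenfunction $\chi$ of a stable process with a large convex potential $W$ has a tail proportional to $1/W$. This behavior is known from Kaleta and Kulczycki \cite{KK}. We use it to make $e^{ax}\chi(x)$ as close as we wish to any given profile.
\item We produce both $W$ and the factor $e^{ax}$ from convex geometry alone, by adding many Brownian coordinates confined to slowly varying intervals. This is the main step. Using many extra dimensions to build a convex counterexample is an idea of de Dios Pont \cite{dDP}, who applied it to the hot spots problem.
\item In a thin cylinder, the isotropic part of $\Psi_\delta$ turns into Brownian motion while the axial jumps survive. For related reductions in thin domains see \cite{FS,Chen}.
\end{enumerate}
\end{remark}

\section{Preliminaries}

Fourier transforms are unitary, functions on a domain are extended by zero, and Brownian motion has generator $\Delta$. Besides \eqref{stable} we use the exponents
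\begin{equation}\label{mixed}
\eps|\xi|^\alpha+|\zeta|^2,\qquad (\xi,\zeta)\in\R\times\R^m .
\end{equation}
The process with exponent \eqref{mixed} is a pair $(X,Y)$, where $X$ is stable and $Y$ is an independent Brownian motion.

All these processes have bounded continuous densities $p_t$. In a bounded convex domain $D$ they are irreducible, and every boundary point is regular, because a symmetric process enters the exterior of a supporting half-space at once. The following facts are then standard \cite{CZ,Dav,FOT}. We have
\[
\lambda=\min\Big\{\int\Psi|\hat u|^2:\ \|u\|_2=1,\ u=0\text{ off }D\Big\},
\]
and $C_c^\infty(D)$ is a core for this form. The eigenvalue $\lambda$ is simple and isolated. The eigenfunction $\varphi$, normalized in $L^2$, is continuous on $\R^d$ and satisfies
\begin{equation}\label{dom}
\varphi=e^{\lambda t}P^D_t\varphi\le e^{\lambda t}p_t*\varphi .
\end{equation}
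For bounded $u$, $e^{\lambda t}P^D_tu\to\langle u,\varphi\rangle\varphi$ uniformly as $t\to\infty$. The same facts hold after adding a bounded continuous potential $W\geq0$.

The one-dimensional process with exponent $\eps|\xi|^\alpha$ has L\'evy density $\eps c_\alpha|x|^{-1-\alpha}$, and by \cite{Pru}
\begin{equation}\label{maxineq}
\PP\Big(\sup_{s\le t}|X_s-X_0|\ge\rho\Big)\le C\eps t\rho^{-\alpha}.
\end{equation}

For a function $u$ on $\R\times\R^q$ put $\M u(x)=\sup_yu(x,y)$, with $\M u=u$ if $q=0$. We say that $M$ \emph{follows $F$ within $\eta$} if \eqref{follow} holds. For nonnegative continuous functions with compact support we write
\[
u_j\Rightarrow u\qquad\text{if}\qquad u_j\to u\text{ in }L^2\quad\text{and}\quad\limsup_j\,\sup\,(u_j-u)\le0 .
\]

\begin{lem}\label{open}
Let $F\geq 0$ be continuous with compact support. If $u_j\Rightarrow u$ and $\M u$ follows $F$ within $\eta$, then so does $\M u_j$ for all large $j$.
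\end{lem}

\begin{proof}
The function $\M u-F$ is continuous with compact support, so its supremum is less than $\eta$. The first inequality in \eqref{follow} therefore passes to $u_j$.

The second is trivial off the support of $F$. For $x$ in the support, choose $(\tilde x,y)$ with $|\tilde x-x|<\eta$ and $u(\tilde x,y)>F(x)-\eta$. These inequalities persist, with a positive margin, for $(\tilde x,y)$ in an open set $U$ and for all nearby $x$. Convergence in $L^2$ gives $\liminf_j\sup_Uu_j\ge\inf_Uu$. Now cover the support of $F$ by finitely many such neighborhoods.
\end{proof}

The next lemma concerns Brownian motion in a moving interval. Put $\theta=\pi^2/4$, $h(y)=\cos(\pi y/2)1_{\{|y|<1\}}$ and $h_w=h(\cdot/w)$. Then $h_w$ is the first Dirichlet eigenfunction of $(-w,w)$, with eigenvalue $\theta/w^2$ and $\|h_w\|_2^2=w$.

\begin{lem}\label{moving}
There are absolute constants $C$ and $b_*>0$ for which the following holds. Let $t\ge1$ be an integer, let $b\le b_*$, and let $w:[0,t]\to[1-b,1+b]$ be c\`adl\`ag. Put $w_*=w(0)$, $b_j=\sup_{j\le s\le j+1}|w(s)-w_*|$ and
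\[
v(y)=\E_y\big[h(Y_t);\ |Y_s|<w(s)\text{ for all }s\le t\big].
\]
Then $v=\gamma(h_{w_*}+e)$, where $\gamma>0$, the function $e$ vanishes off $(-w_*,w_*)$ and is orthogonal to $h_{w_*}$, and
\[
\|e\|_\infty\le C\Big(\sum_{j<t}2^{-j}b_j+2^{-t}b\Big).
\]
\end{lem}

\begin{proof}
Operator norms below are taken on bounded functions. We have $v=S_0S_1\cdots S_{t-1}h$, where
\[
S_ju(y)=\E_y[u(Y_1);\ |Y_s|<w(j+s)\text{ for }0\le s\le1].
\]
Let $S$ be the same operator with $w\equiv w_*$. The maximum and the minimum of $Y$ over $[0,1]$ have bounded densities, so
\[
\|S_j-S\|\le\sup_y\PP_y\Big(w_*-b_j\le\max_{s\le1}|Y_s|\le w_*+b_j\Big)\le Cb_j .
\]
Let $\Pi$ be the orthogonal projection onto $h_{w_*}$. For $b_*$ small, the eigenfunction expansion gives $S=e^{-\theta/w_*^2}(\Pi+R)$, with $\Pi R=R\Pi=0$ and
\[
\|R\|\le2\sum_{k\ge2}e^{-(k^2-1)\theta/w_*^2}\le\tfrac14 .
\]

Suppose $u=\gamma(h_{w_*}+e)$ with $\Pi e=0$ and $\|e\|_\infty\le1$. Then
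\[
S_ju=\gamma e^{-\theta/w_*^2}(h_{w_*}+Re+e_1),\qquad\|e_1\|_\infty\le Cb_j .
\]
Absorbing $\Pi e_1$ into the first term, we get $S_ju=\gamma'(h_{w_*}+e')$ with $\gamma'>0$, $\Pi e'=0$ and
\[
\|e'\|_\infty\le\tfrac12\|e\|_\infty+Cb_j .
\]
The function $h$ has the required form with $\|e\|_\infty\le Cb$. Apply the last inequality for $j=t-1,\dots,0$. The error stays below $Cb\le1$ throughout, and the stated bound follows. Finally, $v(y)=0$ for $|y|\ge w_*$.
\end{proof}

The last preliminary lemma describes the cross-section of a thin cylinder. Let $k\ge2$ and $B=(-1,1)^k$. Realize the isotropic process $Z$ in $\R^k$ as Brownian motion evaluated at an independent $\alpha/2$-stable subordinator $\sigma_t$. For $\mu\ge0$ set
\[
T^\mu_tv(z)=\E_z[e^{-\mu\sigma_t}v(Z_t);\,t<\tau_B],\qquad
Q_\mu(v)=\int_{\R^k}(\mu+|\omega|^2)^{\alpha/2}|\hat v(\omega)|^2\,d\omega .
\]
Then $T^\mu_t$ is the semigroup of the form $Q_\mu$ on functions vanishing off $B$. Let $\beta(\mu)$ be its first eigenvalue and $g_\mu\ge0$ a normalized eigenfunction. Write $\beta=\beta(0)$ and $g=g_0$. Since $\hat g\in L^2\cap L^\infty$ and $k+\alpha>2$, the number
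\[
\kappa=\frac\alpha2\int_{\R^k}|\omega|^{\alpha-2}|\hat g(\omega)|^2\,d\omega
\]
is finite and positive.

\begin{lem}\label{band}
{\rm(i)} We have $Q_\mu(g)\le\beta+\kappa\mu$, and $(\beta(\mu)-\beta)/\mu\to\kappa$ as $\mu\to0$. Moreover $\beta(\mu)-\beta\ge c\min(\mu,\mu^{\alpha/2})$ for some $c>0$ and all $\mu\geq0$.

{\rm(ii)} For $t\ge1$, $\|e^{\beta t}T^\mu_t\|_{L^2\to L^\infty}\le Ce^{-(t-1)(\beta(\mu)-\beta)}$. If $t\to\infty$ and $\kappa\mu t\to q<\infty$, then $e^{\beta t}T_t^\mu g\to e^{-q}g$ uniformly.
\end{lem}

\begin{proof}
(i) By concavity,
\[
\tfrac\alpha2\mu(\mu+|\omega|^2)^{\alpha/2-1}\le(\mu+|\omega|^2)^{\alpha/2}-|\omega|^\alpha\le\tfrac\alpha2\mu|\omega|^{\alpha-2}.
\]
The upper bound gives $Q_\mu(g)\le\beta+\kappa\mu$. Hence $Q_0(g_\mu)\le\beta(\mu)\to\beta$, so $g_\mu\to g$ in $L^2(B)$ and $\hat g_\mu\to\hat g$ pointwise. The lower bound, integrated against $|\hat g_\mu|^2$, and Fatou's lemma give $\liminf(\beta(\mu)-\beta)/\mu\ge\kappa$. The last assertion follows because $\beta(\mu)$ is nondecreasing and $\beta(\mu)\ge\mu^{\alpha/2}$.

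(ii) The kernel of $T^\mu_1$ is dominated by that of $T_1^0$, which maps $L^2$ to $L^\infty$. This gives the norm bound. The operators $e^{\beta(t-1)}T^\mu_{t-1}$ are contractions of $L^2$, and they multiply $g_\mu$ by a factor tending to $e^{-q}$. So $e^{\beta(t-1)}T^\mu_{t-1}g\to e^{-q}g$ in $L^2$. Now apply $e^\beta T_1^\mu$ and use
\[
\|T^\mu_1g-e^{-\beta}g\|_\infty\le\|g\|_\infty\,\E(1-e^{-\mu\sigma_1})\to0.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}

The theorem follows from three lemmas, one for each of the steps described in the introduction. They are proved in the next section. For a smooth $W\ge0$ on $[0,5]$, let $\chi$ be the first eigenfunction of $(-\partial_x^2)^{\alpha/2}+W$ on $(0,5)$, normalized in $L^2$.

\begin{lem}\label{line}
Let $F\ge0$ be continuous and zero outside $[3,4]$, and let $\eta>0$. There are $a,c>0$ and a smooth convex $W>0$ on $[0,5]$ such that
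\[
\sup_{x\in\R}|ce^{ax}\chi(x)-F(x)|<\eta .
\]
\end{lem}

Given $a>0$, a smooth convex $W\geq 0$ and a large integer $n$, define
\[
w_1(x)=\dots=w_n(x)=1-\frac{2ax}{n},\qquad
w_0(x)=\frac1{\sqrt n}\Big(1+\frac{2ax}n-\frac{W(x)}{2\theta n^{3/2}}\Big),
\]
\[
E_x=\prod_{i=0}^n(-w_i(x),w_i(x)),\qquad \Omega_n=\{(x,y):0<x<5,\ y\in E_x\}.
\]
The functions $w_i$ are positive and concave, so $\Omega_n\subset\R^{n+2}$ is a bounded convex domain.

\begin{lem}\label{tilt}
Let $\psi_n$ be the first eigenfunction in $\Omega_n$ for the exponent \eqref{mixed} with $\eps=n^{-1/2}$, normalized in $L^2$. Then $n^{-1/4}\M\psi_n\Rightarrow e^{ax}\chi(x)$ as $n\to\infty$.
\end{lem}

\begin{lem}\label{thin}
Let $\Omega\subset\R\times\R^m$ be a bounded convex domain, let $\eps,\delta>0$ and $k\ge2$, and let $\psi$ be the first eigenfunction in $\Omega$ for \eqref{mixed}, normalized in $L^2$. For $r>0$ define $L$ by $\delta L^{-\alpha}=\kappa\eps r^2$, and put
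\[
D_r=\{(Lx,y/r,z):(x,y)\in\Omega,\ z\in B\}.
\]
Let $\varphi_r$ be the first eigenfunction for $\Psi_\delta$ in $D_r$, scaled so that $\Phi_r(x,y,z)=\varphi_r(Lx,y/r,z)$ has $L^2$ norm one. Then $\Phi_r\Rightarrow\psi(x,y)g(z)$ as $r\to0$.
\end{lem}

\noindent{\bf Proof of Theorem \ref{main}.}
After a translation, we may assume that $F$ vanishes outside $[3,4]$. Take $a$, $c$ and $W$ from Lemma \ref{line}, so that $ce^{ax}\chi$ follows $F$ within $\eta$. By Lemmas \ref{tilt} and \ref{open} we can fix $n$ such that $cn^{-1/4}\M\psi_n$ follows $F$ within $\eta$. None of these choices involves $\delta$. Put $d_0=n+4$.

Given $d\ge d_0$ and $\delta>0$, apply Lemma \ref{thin} with $\Omega=\Omega_n$, $\eps=n^{-1/2}$ and $k=d-n-2$. We have $\M(\psi_n\otimes g)=\|g\|_\infty\M\psi_n$. By Lemma \ref{open}, for small $r$ the function $cn^{-1/4}\|g\|_\infty^{-1}\M\Phi_r$ follows $F$ within $\eta$. So the convex domain $D=D_r$ has the required property.\hfill$\square$

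\medskip
\noindent{\bf Proof of Corollary \ref{cor}.}
Take $F(x)=\sin^2(\pi Nx)$ on $[0,1]$ and $\eta<\min(\rho/4,1/(4N))$. Then $1-\eta<\|\varphi\|_\infty<1+\eta$. On the hyperplanes $x_1=jL/N$, $0\le j\le N$, we have $\varphi<\eta<\rho\|\varphi\|_\infty$. Between any two consecutive ones there is a point where $\varphi>1-\eta>(1-\rho)\|\varphi\|_\infty$. This proves the first assertion.

The spectral measure of $\Psi_\delta$ is the uniform one plus two atoms of total mass $\delta$. Replace the atoms by smooth even bumps of the same mass and with shrinking supports. The resulting exponents $\Psi^j$ satisfy $\Psi^j/\Psi_\delta\to1$ uniformly. Choose smooth convex domains $D^j$ of positive curvature that lie between $D$ and its dilate by $1+1/j$ about an interior point. Let $\lambda^j$ and $\varphi^j$ be the corresponding eigenvalues and eigenfunctions, and normalize $\varphi^j$ and $\varphi$ in $L^2$.

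By scaling and monotonicity, $\lambda^j\to\lambda$. The functions $\varphi^j$ are bounded in $H^{\alpha/2}$, and every $L^2$ limit point is a nonnegative minimizer for $D$. Hence $\varphi^j\to\varphi$ in $L^2$. The densities $p^j_t$ converge to $p_t$ in $L^2$, so \eqref{dom} gives
\[
\varphi^j\le e^{\lambda^jt}p^j_t*\varphi^j\to e^{\lambda t}p_t*\varphi\quad\text{uniformly}.
\]
Letting $t\to0$ we get $\varphi^j\Rightarrow\varphi$, and Lemma \ref{open} completes the proof.\hfill$\square$

\section{Proof of Lemmas \ref{line}--\ref{thin}}

Write $\mathcal E(u)=\int|\xi|^\alpha|\hat u|^2=\frac{c_\alpha}2\iint|u(x)-u(x')|^2|x-x'|^{-1-\alpha}\,dx\,dx'$ for the form of the one-dimensional process.

\medskip
\noindent{\bf Proof of Lemma \ref{line}.}
Let $\chi_0$ be the normalized first eigenfunction of $(-\partial_x^2)^{\alpha/2}$ on $(0,1)$. The function
\[
S(x)=c_\alpha\int_0^1\chi_0(x')|x-x'|^{-1-\alpha}\,dx'
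\]
is smooth and positive for $x>1$. Choose a smooth $\tilde F$ with $F<\tilde F<F+\eta/2$ on $[0,5]$. Then choose a smooth $H>0$ on $[0,5]$ that equals $S/\tilde F$ on $[5/4,5]$. Put
\[
W(x)=e^{a(x-1)/2}+H(x)e^{a(x-3/2)} .
\]
For large $a$ this function is convex and $|W'|\le2aW$. Let $\nu$ be the eigenvalue of $\chi$. All limits below are taken as $a\to\infty$.

The potential tends to $0$ locally uniformly on $(0,1)$, and to $\infty$ locally uniformly on $(1,5)$. Testing with $C_c^\infty(0,1)$ shows that $\limsup\nu\le\mathcal E(\chi_0)$. So $\chi$ is bounded in $H^{\alpha/2}$, and every $L^2$ limit point vanishes off $(0,1)$ and has energy at most $\mathcal E(\chi_0)$. Hence $\chi\to\chi_0$ in $L^2$. Also $\|\chi\|_\infty\le C$ by \eqref{dom}.

Let $9/8\le x<5$. Let $T$ be the exit time from $J=(x-a^{-2},x+a^{-2})$ and $\tau$ the exit time from $(0,5)$. Since $W(x)\ge e^{a/16}$, we have $W-\nu=(1+o(1))W(x)$ on $J\cap(0,5)$, uniformly in $x$. Put $e_t=\exp\big(-\int_0^t(W-\nu)(X_s)\,ds\big)$. Optional stopping gives
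\begin{equation}\label{FK}
\chi(x)=\E_x[e_T\,\chi(X_T);\,T<\tau].
\end{equation}
By \eqref{maxineq},
\begin{equation}\label{short}
\E_x[e_T;\,T<\tau]\le\E_xe^{-W(x)T/2}\le Ca^{2\alpha}/W(x).
\end{equation}
In particular, $\chi\le Ca^{2\alpha}e^{-a/16}$ on $[9/8,5)$.

Now let $x\ge5/4$. By the last bound and \eqref{short}, the event $\{X_T\ge9/8\}$ contributes $o(1)/W(x)$ to \eqref{FK}. By the Ikeda--Watanabe formula \cite{IW}, the event $\{X_T<9/8\}$ contributes
\[
\int_0^\infty\E_x[e_t\,S_a(X_t);\,t<T\wedge\tau]\,dt,\qquad
S_a(x)=c_\alpha\int_0^{9/8}\chi(x')|x-x'|^{-1-\alpha}\,dx' .
\]
Since $S_a\to S$ uniformly on $[6/5,6]$, we obtain
\[
W\chi\le S+o(1)\quad\text{uniformly on }[5/4,5).
\]
If $x\in[3,4]$, then $T\le\tau$. For $q=(1+o(1))W(x)$, \eqref{short} gives
\[
\int_0^\infty e^{-qt}\,\PP_x(T>t)\,dt=\frac{1-\E_xe^{-qT}}q=\frac{1+o(1)}{W(x)} .
\]
Hence $W\chi\to S$ uniformly on $[3,4]$.

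Finally, consider
\[
G(x)=e^{a(x-3/2)}\chi(x)=\frac{W(x)\chi(x)}{H(x)+e^{a(2-x)/2}} .
\]
We have $G\le Ce^{-a/4}$ on $(0,5/4]$, $G\le\tilde F+o(1)$ on $[5/4,5)$, and $G\to\tilde F$ uniformly on $[3,4]$. Since $G\geq 0$, it follows that $\sup|G-F|<\eta$ for large $a$.\hfill$\square$

\bigskip
\noindent{\bf Proof of Lemma \ref{tilt}.}
Constants may depend on $\alpha$, $a$ and $W$, but not on $n$. Recall that $\eps=n^{-1/2}$. The first Dirichlet eigenvalue of the box $E_x$ is $\Lambda(x)=\theta\sum_iw_i(x)^{-2}$. Put $\Lambda_0=2\theta n$. Since $1-2u\le(1+u)^{-2}\le1-2u+Cu^2$ for small $u$,
\begin{equation}\label{Lambda}
\Lambda_0+\eps W(x)\le\Lambda(x)\le\Lambda_0+\eps W(x)+C/n .
\end{equation}
The normalized eigenfunction of $E_x$ is $f_x(y)=\prod_iw_i(x)^{-1/2}h(y_i/w_i(x))$, and
\begin{equation}\label{height}
f_x(0)=n^{1/4}e^{ax}\,(1+O(1/n)).
\end{equation}
Thus the terms linear in $x$ cancel in the eigenvalue but not in the height of the eigenfunction. This is the point of the construction.

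Let $\lambda_n$ be the eigenvalue of $\psi_n$. Put $\nu_n=(\lambda_n-\Lambda_0)/\eps$ and $N_n(x)=\|\psi_n(x,\cdot)\|_2$. As before, $\nu$ is the eigenvalue of $\chi$. By \eqref{height}, it suffices to prove that
\begin{equation}\label{goal}
N_n\Rightarrow\chi\qquad\text{and}\qquad\sup_{0<x<5}\Big|\frac{\M\psi_n(x)}{f_x(0)}-N_n(x)\Big|\to0 .
\end{equation}

\smallskip
\noindent\emph{Step 1: convergence in $L^2$.}
Each of the $n+1$ factors of $f_x$ is a unit vector in $L^2(\R)$ that depends on $x$ with Lipschitz constant $C/n$. Since $1-\prod q_i\le\sum(1-q_i)$ for $q_i\in[0,1]$, we get $\|f_x-f_{x'}\|_2^2\le C|x-x'|^2/n$. For a normalized $u\in C_c^\infty(0,5)$, test with $u(x)f_x(y)$. We have
\[
\|u(x)f_x-u(x')f_{x'}\|_2^2=(u(x)-u(x'))^2+u(x)u(x')\|f_x-f_{x'}\|_2^2 ,
\]
so \eqref{Lambda} gives $\nu_n\le\mathcal E(u)+\int Wu^2+o(1)$. Thus $\limsup\nu_n\le\nu$.

In the other direction, $\|\psi_n(x,\cdot)-\psi_n(x',\cdot)\|_2\ge|N_n(x)-N_n(x')|$ and $\|\nabla_y\psi_n(x,\cdot)\|_2^2\ge\Lambda(x)N_n(x)^2$. Hence
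\[
\nu_n\ge\mathcal E(N_n)+\int WN_n^2\ge\nu .
\]
Therefore $\nu_n\to\nu$, and the nonnegative minimizing sequence $N_n$ converges to $\chi$ in $L^2$.

\smallskip
\noindent\emph{Step 2: a uniform upper bound.}
Fix a path of $X$ that stays in $(0,5)$ up to time $t$, and let
\[
K_tv(y)=\E_y[v(Y_t);\ Y_s\in E_{X_s}\text{ for all }s\le t].
\]
For other paths put $K_t=0$. Then
\begin{equation}\label{contract}
\|K_t\|_{L^2\to L^2}\le\exp\Big(-\int_0^t\Lambda(X_s)\,ds\Big)\le e^{-\Lambda_0t}.
\end{equation}
To see this, partition $[0,t]$, and on each subinterval replace the sets $E_{X_s}$ by the smallest box containing them all. This increases the kernel and turns it into a product of Dirichlet semigroups. As the mesh tends to zero, the eigenvalues of these boxes converge boundedly to $\Lambda(X_s)$ at every continuity point $s$ of the path.

By independence, $\psi_n(x,\cdot)=e^{\lambda_nt}\E_x[K_t\psi_n(X_t,\cdot)]$. Take $t=s/\eps$ and let $p_s$ be the density with Fourier exponent $s|\xi|^\alpha$. Minkowski's inequality and \eqref{contract} give $N_n\le e^{s\nu_n}p_s*N_n$. By Step 1 the right side converges uniformly to $e^{s\nu}p_s*\chi$. Letting $s\to0$, we obtain $N_n\Rightarrow\chi$. In particular, $\sup N_n\le C$.

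\smallskip
\noindent\emph{Step 3: the maximum over a section.}
Let $u(y)=h(\sqrt n\,y_0)\prod_{i=1}^nh(y_i)$, regarded also as a function of $(x,y)$. For integers $t\geq1$ put
\[
V_t=K_tu,\qquad u_t(x,\cdot)=e^{\lambda_nt}\,\E_x[V_t]=e^{\lambda_nt}P_t^{\Omega_n}u(x,\cdot),\qquad N^t(x)=\|u_t(x,\cdot)\|_2 .
\]
For fixed $n$, $u_t$ converges uniformly to a positive multiple of $\psi_n$ as $t\to\infty$.

For a surviving path started at $x$, the function $V_t$ is a product of $n+1$ functions of one variable. Lemma \ref{moving} applies to each of them, with $b=C/n$. For $i=0$ we first rescale space by $\sqrt n$ and time by $n$. The errors $e_i$ satisfy $\|e_i\|_\infty\le C/n$ for all $i$, and $\|e_i\|_\infty\le C\Delta/n$ for $i\ge1$, where
\[
\Delta=\sum_{j<t}2^{-j}\sup_{s\le j+1}|X_s-x|+2^{-t}\le11 .
\]
Let $A=\langle V_t,f_x\rangle$. Each $e_i$ is orthogonal to the corresponding factor of $f_x$, so multiplying the one-dimensional estimates gives
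\begin{equation}\label{norms}
A\le\|V_t\|_2\le(1+C/n)A .
\end{equation}
In the same way, both $V_t(0)$ and $\sup V_t$ are equal to $f_x(0)A\,(1+O(\Delta+1/n))$.

Now $\M u_t(x)$ lies between $e^{\lambda_nt}\E_xV_t(0)$ and $e^{\lambda_nt}\E_x\sup V_t$. Also $N^t(x)$ lies between $e^{\lambda_nt}\E_xA$ and $e^{\lambda_nt}\E_x\|V_t\|_2$. Therefore
\begin{equation}\label{error}
\Big|\frac{\M u_t(x)}{f_x(0)}-N^t(x)\Big|\le Ce^{\lambda_nt}\,\E_x[A(\Delta+1/n)].
\end{equation}

Fix $\rho>0$ and an integer $J\geq1$, let $t>J$, and let $\mathcal B$ be the event that $\sup_{s\le J}|X_s-x|>\rho$. Then $\Delta\le C(\rho+2^{-J}+1_{\mathcal B})$. We have $V_t=K_JV'$, where $V'$ is the function $V_{t-J}$ built from the path after time $J$. Using \eqref{contract}, the Markov property, \eqref{norms} and \eqref{maxineq}, we get
\begin{align*}
e^{\lambda_nt}\,\E_x[A;\mathcal B]
&\le e^{(\lambda_n-\Lambda_0)J}\,\PP_x(\mathcal B)\,\sup_{x'}e^{\lambda_n(t-J)}\E_{x'}\|V_{t-J}\|_2\\
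&\le Ce^{\eps\nu_nJ}\,\eps J\rho^{-\alpha}\sup N^{t-J}.
\end{align*}
Insert this in \eqref{error} and let $t\to\infty$. We find
\[
\sup_{0<x<5}\Big|\frac{\M\psi_n(x)}{f_x(0)}-N_n(x)\Big|
\le C\big(\rho+2^{-J}+n^{-1}+e^{\eps\nu_nJ}\eps J\rho^{-\alpha}\big)\sup N_n .
\]
Let $n\to\infty$, and then $\rho\to0$ and $J\to\infty$. This proves \eqref{goal}.\hfill$\square$

\bigskip
\noindent{\bf Proof of Lemma \ref{thin}.}
In the variables $(x,y,z)$, the function $\Phi_r$ is the first eigenfunction in $\Omega\times B$ for the exponent
\[
(\mu+|\omega|^2)^{\alpha/2}+\kappa\eps r^2|\xi|^\alpha,\qquad \mu=\mu_r(\xi,\zeta)=L^{-2}\xi^2+r^2|\zeta|^2 .
\]
Since $L^{-2}$ is a constant times $r^{4/\alpha}$ and $\alpha<2$, we have $\mu/r^2\to|\zeta|^2$ as $r\to0$. Write the eigenvalue of $\Phi_r$ as $\beta+\kappa r^2\nu_r$, and let $\lambda$ be the eigenvalue of $\psi$. A tilde will denote the Fourier transform in $(x,y)$. The energy of a function $u$ is then
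\[
\iint\big[Q_\mu(\tilde u(\xi,\zeta))+\kappa\eps r^2|\xi|^\alpha\|\tilde u(\xi,\zeta)\|_{L^2(B)}^2\big]\,d\xi\,d\zeta .
\]

\smallskip
\noindent\emph{Step 1: convergence in $L^2$.}
Testing with $u(x,y)g(z)$ for $u\in C_c^\infty(\Omega)$ and using Lemma \ref{band}(i), we get $\limsup\nu_r\le\lambda$.

Put $\psi_r(x,y)=\int\Phi_r(x,y,z)g(z)\,dz$. For some $c>0$,
\[
Q_\mu(v)\ge Q_0(v)\ge\beta\|v\|_2^2+c\|v-\langle v,g\rangle g\|_2^2 .
\]
Hence $\|\Phi_r-\psi_r\otimes g\|_2\le Cr$. Since also $Q_\mu(v)\ge\beta(\mu)\|v\|_2^2$,
\[
\nu_r\ge\iint b_r\,|\hat\psi_r|^2\,d\xi\,d\zeta,\qquad b_r=\frac{\beta(\mu)-\beta}{\kappa r^2}+\eps|\xi|^\alpha .
\]
By Lemma \ref{band}(i), $b_r\to|\zeta|^2+\eps|\xi|^\alpha$ pointwise, and for $r\le1$
\begin{equation}\label{coercive}
b_r\ge\eps|\xi|^\alpha+c\min(|\zeta|^2,|\zeta|^\alpha).
\end{equation}
The functions $\psi_r$ vanish off $\Omega$, so \eqref{coercive} makes them relatively compact in $L^2$. By Fatou's lemma, every limit point is a nonnegative unit vector whose energy for \eqref{mixed} is at most $\liminf\nu_r\le\lambda$. It must therefore be $\psi$. Thus $\nu_r\to\lambda$ and $\Phi_r\to\psi\otimes g$ in $L^2$.

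\smallskip
\noindent\emph{Step 2: a uniform upper bound.}
Let $P_t$ be the semigroup of the rescaled process, killed only when its $z$ component leaves $B$. Fix $s>0$ and put $t=s/(\kappa r^2)$. As in \eqref{dom},
\begin{equation}\label{slab}
\Phi_r\le e^{s\nu_r}\,e^{\beta t}P_t\Phi_r .
\end{equation}
Given the subordinator, the $(x,y)$ components are independent of the $z$ component. So the Fourier transform of $P_tu$ in $(x,y)$ is $e^{-s\eps|\xi|^\alpha}T^\mu_t\tilde u(\xi,\zeta)$. By Lemma \ref{band}(ii) and \eqref{coercive}, for $r$ so small that $r\le1$ and $t\ge2$,
\[
\big\|e^{-s\eps|\xi|^\alpha}e^{\beta t}T^\mu_t\big\|_{L^2\to L^\infty}
\le Ce^{-sb_r/2}\le C\exp\Big(-\tfrac s2\big[\eps|\xi|^\alpha+c\min(|\zeta|^2,|\zeta|^\alpha)\big]\Big).
\]
The right side does not depend on $r$ and is square integrable in $(\xi,\zeta)$. Fourier inversion and the Cauchy--Schwarz inequality give
\[
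\|e^{\beta t}P_t(\Phi_r-\psi\otimes g)\|_\infty\le C_s\|\Phi_r-\psi\otimes g\|_2\to0 .
\]
Next, $\kappa\mu t\to s|\zeta|^2$. Lemma \ref{band}(ii) and dominated convergence show that $e^{\beta t}P_t(\psi\otimes g)$ converges uniformly to $(p_s*\psi)\otimes g$, where $p_s$ is now the density for \eqref{mixed}. By \eqref{slab},
\[
\limsup_{r\to0}\,\sup\big(\Phi_r-e^{s\lambda}(p_s*\psi)\otimes g\big)\le0 .
\]
Since $\psi$ is continuous with compact support, $e^{s\lambda}p_s*\psi\to\psi$ uniformly as $s\to0$. Hence $\Phi_r\Rightarrow\psi\otimes g$.\hfill$\square$

\begin{thebibliography}{99}

\bibitem{AJ} N. Abatangelo and S. Jarohs, \emph{On the shape of the first fractional eigenfunction}, Potential Anal. 60 (2024), 1461--1486.

\bibitem{BD} R. Ba\~nuelos and D. DeBlassie, \emph{On the first eigenfunction of the symmetric stable process in a bounded Lipschitz domain}, Potential Anal. 42 (2015), 573--583.

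\bibitem{BK} R. Ba\~nuelos and T. Kulczycki, \emph{The Cauchy process and the Steklov problem}, J. Funct. Anal. 211 (2004), 355--423.

\bibitem{BKM} R. Ba\~nuelos, T. Kulczycki and P. J. M\'endez-Hern\'andez, \emph{On the shape of the ground state eigenfunction for stable processes}, Potential Anal. 24 (2006), 205--221.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{Chen} R. Chen, \emph{Fundamental gaps of the restricted fractional Laplacian on thin planar convex domains}, arXiv:2611.30610.

\bibitem{CZ} K. L. Chung and Z. Zhao, \emph{From Brownian Motion to Schr\"odinger's Equation}, Springer, 1995.

\bibitem{Dav} E. B. Davies, \emph{Heat Kernels and Spectral Theory}, Cambridge University Press, 1989.

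\bibitem{dDP} J. de Dios Pont, \emph{Convex sets can have interior hot spots}, arXiv:2412.06344.

\bibitem{DFGP} N. De Nitti, X. Fern\'andez-Real, F. Grube and H. Prasad, \emph{Superharmonicity of the fractional ground state}, arXiv:2608.11686.

\bibitem{DK} B. Dyda and T. Kulczycki, \emph{Spectral gap for stable process on convex planar double symmetric domains}, Potential Anal. 27 (2007), 101--132.

\bibitem{FS} L. Friedlander and M. Solomyak, \emph{On the spectrum of the Dirichlet Laplacian in a narrow strip}, Israel J. Math. 170 (2009), 337--354.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.

\bibitem{GG} F. Gladiali and M. Grossi, \emph{On the number of critical points of solutions of semilinear equations in $\R^2$}, Amer. J. Math. 144 (2022), 1221--1240.

\bibitem{HNS} F. Hamel, N. Nadirashvili and Y. Sire, \emph{Convexity of level sets for elliptic problems in convex domains or convex rings: two counterexamples}, Amer. J. Math. 138 (2016), 499--527.

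\bibitem{IW} N. Ikeda and S. Watanabe, \emph{On some relations between the harmonic measure and the L\'evy measure for a certain class of Markov processes}, J. Math. Kyoto Univ. 2 (1962), 79--95.

\bibitem{KK} K. Kaleta and T. Kulczycki, \emph{Intrinsic ultracontractivity for Schr\"odinger operators based on fractional Laplacians}, Potential Anal. 33 (2010), 313--339.

\bibitem{KS} M. Kassmann and L. Silvestre, \emph{On the superharmonicity of the first eigenfunction of the fractional Laplacian for certain exponents}, preprint.

\bibitem{Kul} T. Kulczycki, \emph{On concavity of solutions of the Dirichlet problem for the equation $(-\Delta)^{1/2}\varphi=1$ in convex planar regions}, J. Eur. Math. Soc. 19 (2017), 1361--1420.

\bibitem{LS} J. Li and S. Shi, \emph{Strict concavity of the torsion function for the restricted half-Laplacian in bounded convex domains}, arXiv:2608.19586.

\bibitem{Pru} W. E. Pruitt, \emph{The growth of random walks and L\'evy processes}, Ann. Probab. 9 (1981), 948--956.

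\bibitem{Tor} \emph{Sharp power concavity for fractional torsion and Poisson problems in bounded convex domains}, arXiv:2612.16891.

\end{thebibliography}

\end{document}
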